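\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\title{Prescribing fixed point algebras by cocycle perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\alpha$ be a point-wise outer action of a countable infinite group on a unital
separable simple C*-algebra $A$. We show that every unital C*-subalgebra of $A^\alpha$,
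after being moved slightly, is the whole fixed point algebra of a small cocycle
perturbation of $\alpha$. No amenability, nuclearity or pure infiniteness is assumed, and
there is a version for non-compact locally compact groups. It follows that ergodic
cocycles are generic, which answers a question of Matsumoto and Sogabe, and that their
realization of fixed point algebras extends to arbitrary unital subalgebras of simple
$\cZ$-stable C*-algebras. We also determine which actions of countable groups on $A$,
outer or not, are made ergodic by a limit of coboundaries.
\end{abstract}

\section{Introduction}
An action $\alpha:G\curvearrowright A$ on a unital C*-algebra and its perturbation
$\alpha^u_g:=\ad u_g\circ\alpha_g$ by a cocycle $u$ have the same crossed product and the
same equivariant KK-theory. Their fixed point algebras can nevertheless be very
different. We ask which algebras occur as $A^{\alpha^u}$, and in particular whether
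$\alpha^u$ can be ergodic (i.e., $A^{\alpha^u}=\C$).

For outer actions of countable infinite amenable groups on separably acting II$_1$
factors, A. Marrakchi and S. Vaes \cite{MV} proved that a generic cocycle perturbation is
ergodic; see \cite{Is,HM} for later developments. For C*-algebras, Y. Suzuki \cite{Su}
realized $C^*_r(\Gamma)$ as a fixed point algebra in $\cO_2$ when $\Gamma$ has the
approximation property. The work closest to ours is that of K. Matsumoto and T. Sogabe
\cite{MS}. For a countable infinite group $G$ and a unital embedding $\iota_0$ of a
\emph{nuclear} algebra $B$ into a unital \emph{Kirchberg} algebra, they construct a
point-wise outer action, $KK^G$-equivalent to the trivial one, whose fixed point algebra
is the image of an embedding in the KK-class of $\iota_0$ \cite[Theorem 1.1]{MS}. For
\emph{amenable} $G$, they show that every point-wise outer action on a unital Kirchberg
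algebra has an ergodic cocycle perturbation \cite[Theorem 1.5, Corollary 1.6]{MS}. Their
proofs use extensions, Pimsner algebras and classification.

We perturb a given action directly, by unitaries lifted from a representation. The use of
almost invariant unitaries comes from \cite{MV}. Lifting operators from an irreducible
representation to almost central unitaries is the method of Kishimoto--Ozawa--Sakai
\cite{KOS}, and I. Farah \cite{Fa} used it to detect a subalgebra by its approximate
commutant. We combine these ideas with the observation that almost invariance in the
operator norm does not require F{\o}lner sets (see Sec.~\ref{idea}).

For locally compact groups, outerness is replaced by \emph{spatial freeness}
(Definition~\ref{free}). On unital separable simple C*-algebras, this is the same as
point-wise outerness if the group is discrete, and it holds for all isometrically
shift-absorbing actions in the sense of \cite{GS}. Our main result is the following.

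\begin{thm}\label{main}
Let $\alpha$ be a point-wise outer action of a countable infinite discrete group $G$ on a
unital separable simple C*-algebra $A$. More generally, let $\alpha$ be a spatially free
action of a non-compact second countable locally compact group $G$ on a unital separable
C*-algebra $A$. Let $B\subset A$ be an $\alpha$-invariant unital C*-subalgebra.
Then there is a continuous path $(w_t)_{t\geq0}$ in $U(A)$ with $w_0=1$ such that
\[u_g:=\lim_{t\to\infty}w_t^*\alpha_g(w_t),\qquad
\iota(b):=\lim_{t\to\infty}w_t^*bw_t\qquad(g\in G,\ b\in B)\]
exist, the former locally uniformly, and $\gamma:=\alpha^u$ has the following properties.
\begin{enumerate}
\item One has $\gamma_g\circ\iota=\iota\circ\alpha_g|_B$ and
$\liminf_{g\to\infty}\|\gamma_g(a)-a\|\geq\dist(a,\iota(B))$ for all $a\in A$.
Hence $A^{\gamma|_L}=\iota(B^{\alpha|_L})$ for every non-compact closed subgroup
$L\subset G$.
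\item If $B\subset A^\alpha$, then $A^\gamma=\iota(B)$ and
\begin{equation}\label{two}
\lim_{g\to\infty}\|\gamma_g(a)-a\|=2\dist(a,A^\gamma),\qquad a\in A.
\end{equation}
\item If an $\alpha$-invariant unital completely positive map $\Phi:A\to C$ is given, we
can arrange that there is a $\gamma$-invariant one $\Phi':A\to C$ with
$\Phi'\circ\iota=\Phi|_B$.
\end{enumerate}
Moreover, $u$ can be taken arbitrarily close to $1$ on a given compact set, and $\iota$
arbitrarily close to the inclusion on a given finite set.
\end{thm}

By the triangle inequality, the constant $2$ in \eqref{two} is the largest possible.
The case $B=\C$ answers the question in \cite[Remark 1.8]{MS} on the density of ergodic
cocycles.

\begin{cor}\label{generic}
For $\alpha$ as in Theorem~\ref{main}, the cocycles $u$ for which $\alpha^u$ is ergodic
contain a dense $G_\delta$ subset of the space of all $\alpha$-cocycles.
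\end{cor}

\begin{remark}
Corollary~\ref{generic} covers all countable infinite groups. For II$_1$ factors, even the
existence of one ergodic cocycle can fail when the group has property (T)
\cite[Proposition 3.5]{MV}.
\end{remark}

We obtain two extensions of \cite[Theorem 1.1]{MS}. The first applies to stably finite and
to non-nuclear algebras as well.

\begin{thm}\label{Z}
Let $G$ be a countable infinite discrete group, $A$ a unital separable simple
$\cZ$-stable C*-algebra, and $\iota_0:B\hookrightarrow A$ any unital embedding. Then there
are an embedding $\iota_1$ asymptotically unitarily equivalent to $\iota_0$ and a
point-wise outer action $\gamma:G\curvearrowright A$ with an invariant state such that
$A^\gamma=\iota_1(B)$ and \eqref{two} holds. If $B$ is nuclear, one can also have a
$G$-equivariant conditional expectation $A\to A^\gamma$.
\end{thm}

The second prescribes the fixed point algebra and the $KK^G$-class at the same time. It
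contains \cite[Theorem 1.1]{MS} (take $\alpha=\id$) and \cite[Theorem 1.5]{MS} (take
$B=\C$). Here $F:KK^G\to KK$ forgets the actions.

\begin{thm}\label{Kir}
Let $G$ be a non-compact second countable locally compact group, $\alpha$ any action of
$G$ on a unital Kirchberg algebra $A$, and $\iota_0:B\hookrightarrow A^\alpha\subset A$ any
unital embedding. Then there are a unital embedding $\iota_1:B\hookrightarrow A$ with
$KK(\iota_1)=KK(\iota_0)$ and a point-wise outer action $\gamma$ with an invariant state
such that
\begin{enumerate}
\item $A^\gamma=\iota_1(B)$ and \eqref{two} holds,
\item there is an invertible $k\in KK^G((A,\alpha),(A,\gamma))$ with $F(k)=KK(\id_A)$.
\end{enumerate}
One can also have a $G$-equivariant conditional expectation $A\to A^\gamma$ if and only if
$B$ is nuclear.
\end{thm}

Non-compactness is necessary, because a compact group acts ergodically only on algebras
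with a trace \cite{HLS}. For amenable groups, we can list all fixed point algebras in a
cocycle conjugacy class.

\begin{cor}\label{range}
Let $G$ and $A$ be as in Theorem~\ref{Kir}, with $G$ amenable. Let $\alpha$ be
isometrically shift-absorbing (equivalently, for discrete $G$, point-wise outer). For a
unital embedding $\iota_0:B\hookrightarrow A$, the following are equivalent.
\begin{enumerate}
\item There are an $\alpha$-cocycle $u$ and a unital embedding $\iota_1$ with
$KK(\iota_1)=KK(\iota_0)$ and $A^{\alpha^u}=\iota_1(B)$.
\item $KK(\iota_0)$ lies in the image of $F:KK^G((B,\id),(A,\alpha))\to KK(B,A)$.
\end{enumerate}
\end{cor}

Finally we drop outerness. Let $N:=\{g\in G\mid\alpha_g\text{ is inner}\}$, and let $W$ be
the C*-algebra generated by all unitaries of $A$ implementing some $\alpha_g$, $g\in N$.
It is $\alpha$-invariant.

\begin{thm}\label{inner}
Let $\alpha$ be any action of a countable discrete group $G$ on an infinite dimensional
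unital separable simple C*-algebra $A$.
\begin{enumerate}
\item Suppose $[G:N]=\infty$, and let $B\subset A^\alpha$ be a unital C*-subalgebra. There
are $w_k\in U(A)$ such that $u_g=\lim_kw_k^*\alpha_g(w_k)$ and $\iota(b)=\lim_kw_k^*bw_k$
exist for $g\in G$, $b\in B$ and satisfy $A^{\alpha^u}=\iota(B)$, if and only if
$C^*(B,W)^\alpha=B$.
\item Some point-wise limit $u$ of coboundaries makes $\alpha^u$ ergodic if and only if
$W^\alpha=\C$ and at least one of $[G:N]$ and $\dim W$ is infinite.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem~\ref{Z} fails without $\cZ$-stability (Remark~\ref{F2}). We do not characterize the
subalgebras which are fixed point algebras without being moved, and our $\iota_1$ depends
on $G$, unlike that of \cite{MS}. For non-discrete groups, we do not claim
Theorem~\ref{main} under point-wise outerness alone.
\end{remark}

\section{Preliminaries}
\subsection{Notation}
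Groups are second countable and locally compact, and actions and cocycles are continuous.
The algebra $A$ is unital and separable, and subalgebras contain its unit.
Representations are unital and act on separable Hilbert spaces, whose inner products are
linear in the second variable. We write $A^1_+$ for the set of positive contractions and
ucp for unital completely positive. The $\alpha$-cocycles form a Polish space under locally
uniform convergence. For self-adjoint $h,h'$ we use without comment that
\[\|e^{i\pi h}-e^{i\pi h'}\|\leq\pi\|h-h'\|,\qquad\|[e^{i\pi h},b]\|\leq\pi\|[h,b]\|.\]
We fix a left Haar measure on $G$ and a compatible left invariant metric $d$ whose closed
balls are compact \cite{St}. Put $|g|:=d(e,g)$, so that $d(s,sg)=|g|$.

\subsection{Representations}
For a representation $\sigma$ of $A$, we identify $\sigma(A)''$ with $z_\sigma A^{**}$,
where $z_\sigma$ is the central cover of $\sigma$. Standard facts on pure states can be
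found in \cite{Pe}.

\begin{thm}[{Voiculescu, see \cite{Ar}}]\label{Voi}
Let $\rho:A\to\B(H)$ be faithful with $\rho(A)\cap\K(H)=0$. For every representation
$\sigma$ of $A$ there are isometries $V_n:H_\sigma\to H$ with
$\|\rho(a)V_n-V_n\sigma(a)\|\to0$ for all $a\in A$.
\end{thm}

\begin{thm}[{\cite[Lemma 1.1]{K1}}]\label{Kis}
Let $\theta$ be an outer automorphism of a simple C*-algebra $A$, and let $a\in A$,
$\epsilon>0$. Every non-zero hereditary subalgebra contains a positive $x$ of norm one with
$\|xa\theta(x)\|<\epsilon$.
\end{thm}

Call $\mathcal X\subset A^1_+$ \emph{large} if $\sup_{x\in\mathcal X}\|x+y\|=2$ for every
positive $y\in A$ of norm one.

\begin{lem}\label{large}
Given countably many large sets, there is a pure state $\phi$ with
$\sup_{x\in\mathcal X}\phi(x)=1$ for each of them.
\end{lem}
\begin{proof}
The kernel of a pure state $\phi_0$ is $L+L^*$, where $L$ is its left kernel. By the
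Cauchy--Schwarz inequality, the sets $\{\phi\mid\phi(y)>1-\delta\}$ with $y\in A^1_+$,
$\phi_0(y)=1$, $\delta>0$ therefore form a neighbourhood base at $\phi_0$. Considering pure
states which norm $x+y$, we see that the open set
$\{\phi\mid\sup_{\mathcal X}\phi>1-1/m\}$ is dense in the pure state space. This space is
Polish, so Baire's theorem applies.
\end{proof}

\begin{lem}[{cf.\ \cite{K1}}]\label{disj}
Given countably many outer automorphisms $\theta$ of a simple $A$, there is an irreducible
representation $\rho$ equivalent to none of the $\rho\circ\theta$.
\end{lem}
\begin{proof}
Let $a$ run through a countable dense subset of $U(A)$. The sets
$\mathcal X_{\theta,a}:=\{x\in A^1_+\mid\|xa\theta(x)\|<1/2\}$ are large: apply
Theorem~\ref{Kis} to the hereditary subalgebra generated by $(y-1+\delta)_+$. Take $\phi$
from Lemma~\ref{large}, with GNS representation $\rho$ and cyclic vector $\Omega$. Suppose
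$\rho\circ\theta=\ad U\circ\rho$. Kadison transitivity gives $a$ with
$\|\rho(a)U\Omega-\Omega\|<1/4$. If $x\in\mathcal X_{\theta,a}$ and $\phi(x)$ is close to
$1$, then $\rho(xa\theta(x))U\Omega=\rho(x)\rho(a)U\rho(x)\Omega$ has norm greater than
$1/2$, which is impossible.
\end{proof}

\subsection{Spatially free actions}
For an action $\alpha$ and a representation $\rho:A\to\B(H)$, put
\[M:=L^\infty(G)\bar\otimes\B(H),\qquad\tilde\rho(a)(s):=\rho(\alpha_s(a)),\qquad
(\tau_gX)(s):=X(sg).\]
Then $\tilde\rho:A\to M$ satisfies $\tau_g\circ\tilde\rho=\tilde\rho\circ\alpha_g$.

\begin{dfn}\label{free}
The action $\alpha$ is \emph{spatially free} if $\tilde\rho(A)''=M$ for some faithful
irreducible representation $\rho$.
\end{dfn}

For abelian groups, such representations were studied by Kishimoto \cite{K2} as type I
orbits with trivial stabilizer.

\begin{lem}\label{basic}
Let $\alpha$ and $\rho$ be as in Definition~\ref{free}, with $G\neq\{e\}$. Then $\alpha$ is
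point-wise outer, every $\alpha^u$ is spatially free, and $\rho(A)\cap\K(H)=0$.
\end{lem}
\begin{proof}
If $\alpha_g$ is inner, then $\tau_g$ is trivial on $L^\infty(G)$, so $g=e$. Passing to
$\alpha^u$ conjugates $\tilde\rho$ by the unitary $s\mapsto\rho(u_s)$ of $M$. If
$\rho(A)\cap\K(H)\neq0$, then $J:=\rho^{-1}(\K(H))\cong\K(H)$ is the least non-zero ideal of
$A$, and so it is invariant. Then $\tilde\rho|_J$ is non-degenerate and
$M=\tilde\rho(J)''$ is a factor, which is false.
\end{proof}

An action is \emph{isometrically shift-absorbing} \cite{GS} if there is a linear map
$\mathfrak s:L^2(G)\to A_\infty\cap A'$, equivariant for the left regular representation
$\lambda$, with $\mathfrak s(\xi)^*\mathfrak s(\eta)=\langle\xi,\eta\rangle1$. Here
$A_\infty=\ell^\infty(A)/c_0(A)$. Let $U:=\lambda^{\oplus\infty}$ act on
$\mathcal H:=L^2(G)^{\oplus\infty}$. We realize $\cO_\infty$ as the algebra generated by the
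creation operators $S(\eta)$, $\eta\in\mathcal H$, and denote by $\beta$ the quasi-free
action $\beta_g(S(\eta)):=S(U_g\eta)$.

\begin{lem}\label{ex}
Let $\alpha$ be an action on a simple $A$.
\begin{enumerate}
\item If $G$ is discrete and $\alpha$ is point-wise outer, then $\alpha$ is spatially free.
\item If $\alpha$ is isometrically shift-absorbing, then $\alpha$ is spatially free.
\item The action $\alpha\otimes\beta$ on $A\otimes\cO_\infty$ is always spatially free.
\end{enumerate}
\end{lem}
\begin{proof}
1. Lemma~\ref{disj} gives an irreducible $\rho$ such that the $\rho\circ\alpha_s$ are
mutually inequivalent. Their direct sum generates $\ell^\infty(G,\B(H))$.

For 2 and 3, it suffices to find an irreducible $\rho$ with the following property: for
each $s\neq e$, the weak closure of the range of $\tilde\rho$ contains a real
$f\in C_0(G)$ with $f(e)=1\neq f(s)$. Indeed, this weak closure is $\tau$-invariant, so it
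contains $L^\infty(G)$ by the Stone--Weierstrass theorem. Its commutant then consists of
decomposable operators, whose fibres are almost all scalar by irreducibility. So the weak
closure is $M$. Fix unit vectors $\xi_m\in L^2(G)$, $m\geq1$, whose supports shrink to $e$.

2. Let $(p_n)\subset A^1_+$ represent the projection
$p:=\mathfrak s(\xi_m)\mathfrak s(\xi_m)^*$. Since $A$ is simple, $a\mapsto ap$ is
isometric. Thus $\|p+y\|\geq\|(1+y)p\|=2$ for positive $y$ of norm one, and every tail of
$(p_n)$ is large. Lemma~\ref{large} gives one pure state $\phi$ such that, for every $m$,
$\phi(p_n)\to1$ along a subsequence. Let $\rho$ be its GNS representation. We have
$p\alpha_s(p)p=f_m(s)p$ with $f_m(s):=|\langle\xi_m,\lambda_s\xi_m\rangle|^2$, so
$\phi(\alpha_s(p_n))\to f_m(s)$ along the subsequence. As $(\alpha_s(p_n))$ is a central
sequence, $\rho(\alpha_s(p_n))\to f_m(s)1$ weakly. Dominated convergence yields
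$f_m\in\tilde\rho(A)''$.

3. Put $\xi:=(2^{-m/2}\xi_m)_m\in\mathcal H$. Then $f(s):=|\langle\xi,U_s\xi\rangle|^2$ lies
in $C_0(G)$ and equals $1$ only at $e$. Represent $\cO_\infty$ on
$\bigotimes_{n\geq1}(\mathcal H,\xi)$ by $\rho_0(S(\eta))\zeta:=\eta\otimes\zeta$. This is
irreducible, since its range contains every $\K(\mathcal H^{\otimes n})\otimes1$. Let $\mu$
run through the words of length $n$ in an orthonormal basis of $\mathcal H$. The sum
$\sum_\mu\tilde\rho_0(S_\mu S(\xi)S(\xi)^*S_\mu^*)$ converges strongly, and its fibre at $s$
is the projection onto $\C U_s\xi$ in the $(n+1)$-st tensor factor. As $n\to\infty$ these
operators converge weakly to $f$. Now tensor $\rho_0$ with any irreducible representation
of $A$.
\end{proof}

\subsection{Kirchberg algebras}
The next three results are used only for Theorem~\ref{Kir} and Corollary~\ref{range}.

\begin{thm}[{Kirchberg--Phillips, \cite{Ph}}]\label{KP}
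A KK-equivalence between unital Kirchberg algebras which preserves the class of the unit is
induced by an isomorphism.
\end{thm}

\begin{thm}[{\cite{Pi}, \cite{Ku}, \cite[proof of Theorem 2.1]{Me}}]\label{Pim}
Let $E$ be a unital separable nuclear $G$-algebra with a faithful covariant representation
on $H$ such that $E\cap\K(H)=0$. The Toeplitz--Pimsner algebra $\mathcal T$ of the bimodule
$H\otimes E$ is a unital Kirchberg $G$-algebra, the unital inclusion $E\subset\mathcal T$ is
a $KK^G$-equivalence, and the vacuum expectation $\mathcal T\to E$ is equivariant.
\end{thm}

For $E=\C$ this applies to $(\cO_\infty,\beta)$.

\begin{thm}[{special case of \cite[Theorem 5.6]{GS}}]\label{GSex}
Let $G$ be amenable, $\alpha$ an isometrically shift-absorbing action on a unital Kirchberg
algebra $A$, and $B$ unital, separable and exact. If $x\in KK^G((B,\id),(A,\alpha))$ and
$F(x)$ sends $[1_B]_0$ to $[1_A]_0$, then $x=KK^G(\varphi,u)$ for a unital embedding
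$\varphi$ and an $\alpha$-cocycle $u$ with $\varphi(B)\subset A^{\alpha^u}$.
\end{thm}

\section{Idea of Construction}\label{idea}
Consider $G=\mathbb Z$, so that $\tilde\rho(A)''=\ell^\infty(\mathbb Z,\B(H))$, and let
$a\in A\setminus B$. We look for a projection $P\in\B(H)$ which almost commutes with a large
part of $\rho(B)$, while the symmetry $e^{i\pi P}$ moves $\rho(a)$ far from
$\rho(\alpha_R(a))$. The tent
\[X(s):=\max\{0,1-|s|/R\}\,P\]
is invariant up to $1/R$ in norm. The unitary $e^{i\pi X}$ equals $e^{i\pi P}$ at $s=0$ and
$1$ at $s=R$, so it conjugates $\tilde\rho(a)$ to an element far from invariant. Only the
slope of the tent matters here, and tents of small slope exist on every group. We then lift
$X$ to $A$ and repeat. This section provides the lifting and the projection.

The lifting is the convexity argument used for quasi-central approximate units in
\cite{Ar}.

\begin{lem}\label{convex}
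Let $\sigma$ be a representation of $A$, and let $X\in\sigma(A)''=z_\sigma A^{**}$ with
$0\leq X\leq1$. Let $T_1,\dots,T_m$ be bounded linear maps from $A$ to Banach spaces with
$\|T_j^{**}X\|<r_j$. Then $X$ lies in the strong closure of
\[\sigma(\{h\in A^1_+\mid\|T_jh\|<r_j\text{ for all }j\}).\]
\end{lem}
\begin{proof}
The theorems of Kaplansky and Goldstine give nets $h_i\in A^1_+$ and $y_{j,i}$, on a common
index set, such that $h_i\to X$ and $y_{j,i}\to T_j^{**}X$ weak* in the biduals, and
$\|y_{j,i}\|\leq\|T_j^{**}X\|$. Then $(T_jh_i-y_{j,i})_j\to0$ weakly. By the Hahn--Banach
theorem, every tail of $(h_i)$ has a convex combination $h$ with $\|T_jh\|<r_j$ for all
$j$. Hence $X$ lies in the weak closure of the displayed set, and this set is convex.
\end{proof}

For $T=[\,\cdot\,,b]$ one has $\|T^{**}X\|=\|[X,\sigma(b)]\|$.

\begin{lem}\label{HB}
Let $B\subset A$ be a subalgebra, $x\in A$ and $r:=\dist(x,B)>0$. There are a
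representation $\sigma$ of $A$, a projection $p\in\sigma(B)'$ and unit vectors $\xi,\eta$
with $p\xi=\xi$, $p\eta=0$ and $\langle\eta,\sigma(x)\xi\rangle=r$.
\end{lem}
\begin{proof}
Take a functional of norm one which vanishes on $B$ and has value $r$ at $x$. By polar
decomposition it has the form $\langle\eta,\sigma(\cdot)\xi\rangle$ with unit vectors. Let
$p$ project onto $\overline{\sigma(B)\xi}$.
\end{proof}

For isometries $V_1,V_2:K\to H$ with orthogonal ranges, put
\[P(V_1,V_2):=ZZ^*,\qquad Z:=(V_1-V_2)/\sqrt2.\]
This is a projection $P$, and $e^{i\pi P}=1-2P$ exchanges $V_1$ and $V_2$. If $\rho$ and
$\sigma$ represent $B$ on $H$ and $K$, then
\begin{equation}\label{swap}
\|[P(V_1,V_2),\rho(b)]\|\leq3\max\{\|\rho(b')V_j-V_j\sigma(b')\|\mid j=1,2,\ b'=b,b^*\}.
\end{equation}

\begin{lem}\label{move}
Let $\rho$ be as in Theorem~\ref{Voi}. Let $B\subset A$ be a subalgebra, $\cF\subset B$
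compact, $x,x'\in A$ and $\epsilon>0$. Put $c=1$; if $x'=\theta(x)$ for an automorphism
$\theta$ fixing $B$ point-wise, we may instead put $c=2$. There is a projection
$P\in\B(H)$ with
\[\max_{b\in\cF}\|[P,\rho(b)]\|<\epsilon,\qquad
\|e^{i\pi P}\rho(x)e^{-i\pi P}-\rho(x')\|>c\dist(x,B)-\epsilon.\]
\end{lem}
\begin{proof}
We may assume $r:=\dist(x,B)>0$. First let $x'=\theta(x)$. With the data of
Lemma~\ref{HB}, put $\sigma_1:=\sigma$ and
$\sigma_2:=\ad(2p-1)\circ\sigma\circ\theta^{-1}$. These agree on $B$, and
\[\langle\eta,(\sigma_1(x)-\sigma_2(x'))\xi\rangle=2r.\]
Theorem~\ref{Voi} for $\sigma_1\oplus\sigma_2$ gives isometries $V_{1,n},V_{2,n}$ with
orthogonal ranges such that $\|\rho(a)V_{j,n}-V_{j,n}\sigma_j(a)\|\to0$ for $a\in A$. By
\eqref{swap}, $P_n:=P(V_{1,n},V_{2,n})$ asymptotically commutes with $\rho(B)$, uniformly on
$\cF$. Moreover,
\[V_{2,n}^*\big(e^{i\pi P_n}\rho(x)e^{-i\pi P_n}-\rho(x')\big)V_{2,n}
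=V_{1,n}^*\rho(x)V_{1,n}-V_{2,n}^*\rho(x')V_{2,n}\]
tends to $\sigma_1(x)-\sigma_2(x')$ in norm. So $P_n$ works for large $n$.

For general $x'$, the case $\theta=\id$ gives $P$ with
$\|e^{i\pi P}\rho(x)e^{-i\pi P}-\rho(x)\|>2r-\epsilon$. By the triangle inequality, either
$P$ or $0$ is as required.
\end{proof}

\section{Proof of Theorem \ref{main}}
By Lemma~\ref{ex}, it suffices to treat a spatially free action of a non-compact group. Fix
$\rho$ as in Definition~\ref{free} and write $z:=z_{\tilde\rho}$. Since
$\tilde\rho\circ\alpha_g=\tau_g\circ\tilde\rho$, the automorphism $\alpha_g^{**}$ fixes $z$
and restricts to $\tau_g$ on $M=zA^{**}$. Fix $B$ and $\Phi$ as in the theorem; if no $\Phi$
is given, all conditions on it are omitted. Put $c=2$ if $B\subset A^\alpha$ and $c=1$
otherwise, and write
\[\Delta_g(a):=\|\alpha_g(a)-a\|.\]

\subsection{Finding almost invariant unitaries}
\begin{lem}\label{lift}
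Let $R,\epsilon>0$, and let $\cF\subset A$ be finite. Suppose that $X:G\to\B(H)$ satisfies
$0\leq X\leq1$, $\|X(s)-X(t)\|\leq d(s,t)/R$, and $\|[X,\tilde\rho(b)]\|<\epsilon$ for
$b\in\cF$. Then $X$ is a strong limit of elements $\tilde\rho(h)$, where $h\in A^1_+$ and
\begin{equation}\label{good}
\|[h,b]\|<\epsilon\ \ (b\in\cF),\qquad\Delta_g(h)\leq|g|/R+\epsilon\ \ (g\in G),\qquad
\|\Phi(h)\|<\epsilon.
\end{equation}
\end{lem}
\begin{proof}
For a state $\omega$ of $C$, the restriction of $\omega\circ\Phi^{**}$ to
$L^\infty(G)\subset zA^{**}$ is a finite right invariant measure on $G$. It vanishes because
$G$ is not compact. Hence $\Phi^{**}(z)=0$ and $\Phi^{**}(X)=0$.

For $\psi\in C_c(G)$, put $\alpha_\psi:=\int\psi(k)\alpha_k\,dk$ and
$\tau_\psi:=\int\psi(k)\tau_k\,dk$. We claim that
\begin{equation}\label{conv}
\|\alpha_\psi^{**}(X)\|\leq\|\tau_\psi(X)\|.
\end{equation}
For a probability density $\chi\in C_c(G)$, the map $k\mapsto\alpha_\chi\alpha_k$ is
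continuous in operator norm, and $k\mapsto\tau_k(X)$ is norm continuous. Therefore
\[(\alpha_\chi\alpha_\psi)^{**}(X)=\int\psi(k)\,\alpha_\chi^{**}(\tau_kX)\,dk
=\alpha_\chi^{**}(\tau_\psi X).\]
As the support of $\chi$ shrinks to $e$, $\alpha_\chi\alpha_\psi=\alpha_{\chi*\psi}$ tends
to $\alpha_\psi$ in norm, and \eqref{conv} follows.

Choose $\epsilon'<\epsilon$ with $\|[X,\tilde\rho(b)]\|<\epsilon'$ for $b\in\cF$. Let
$\delta>0$ be so small that $3\delta/R<\epsilon/2$ and
$2\Delta_k(b)<\epsilon-\epsilon'$ for $|k|<\delta$, $b\in\cF$. Let $\varphi\in C_c(G)$ be a
probability density supported in $\{|k|<\delta\}$. Then
$\|\tau_\varphi X-X\|\leq\delta/R$, and \eqref{conv} for $\psi=\lambda_g\varphi-\varphi$
gives
\[\|(\alpha_g\alpha_\varphi-\alpha_\varphi)^{**}(X)\|\leq(|g|+2\delta)/R.\]
Choose a finite $\Lambda\subset G$ such that each $g$ with $|g|\leq R$ admits
$g'\in\Lambda$ with $d(g,g')<\delta$ and
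$\|\alpha_g\alpha_\varphi-\alpha_{g'}\alpha_\varphi\|<\epsilon/4$. By Lemma~\ref{convex},
$X$ is a strong limit of elements $\tilde\rho(h')$, where $h'\in A^1_+$ and
\[\|[h',b]\|<\epsilon',\qquad\|\Phi(h')\|<\epsilon,\qquad
\Delta_{g'}(\alpha_\varphi(h'))<(|g'|+2\delta)/R+\epsilon/4\]
for $b\in\cF$, $g'\in\Lambda$. Each $h:=\alpha_\varphi(h')$ satisfies \eqref{good}; for
$|g|>R$ use $\Delta_g(h)\leq1$. Since $\tau_\varphi$ is normal, $\tau_\varphi X$ lies in the
weak closure of the convex set
$\{\tilde\rho(h)\mid h\in A^1_+\text{ satisfies \eqref{good}}\}$. Letting $\delta\to0$
finishes the proof.
\end{proof}

\begin{lem}\label{step}
Let $0<R\leq R'$ and $\epsilon>0$. Let $\cF\subset B$ be finite, and let $\cS$ be a finite
subset of the unit ball of $A$. There is $h\in A^1_+$ satisfying \eqref{good} such that, for
$v:=e^{i\pi h}$ and $a\in\cS$,
\begin{align}
\Delta_g(vav^*)&\geq\Delta_g(a)-\epsilon&&\text{if }|g|\leq R',\label{keep}\\
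\Delta_g(vav^*)&\geq c\dist(a,B)-\epsilon&&\text{if }R\leq|g|\leq R'.\label{gain}
\end{align}
\end{lem}
\begin{proof}
Put $\epsilon_0:=\epsilon/16$. Choose $0<\delta<\epsilon_0R$ with $\Delta_k(a)<\epsilon_0$
for $|k|<\delta$, $a\in\cS$. Take a finite $\delta$-dense subset $\Lambda$ of
$\{|g|\leq R'\}$ such that $\Lambda':=\{g\in\Lambda\mid|g|\geq R\}$ is $\delta$-dense in
$\{R\leq|g|\leq R'\}$. Enumerate $\cS\times\Lambda'$ as $(a_j,g_j)$. Since $G$ is not
compact, there are $s_j\in G$ with mutual distances greater than $2R+R'$.

Apply Lemma~\ref{move} to $x=\alpha_{s_j}(a_j)$, to
$x'=\alpha_{s_jg_j}(a_j)=\alpha_{s_jg_js_j^{-1}}(x)$, and to the compact set
$\{\alpha_s(b)\mid b\in\cF,\ d(s,s_j)\leq R\}\subset B$, with tolerance $\epsilon_0$. Call
the resulting projection $P_j$, and put
\[X(s):=\sum_jf_j(s)P_j,\qquad f_j(s):=\max\{0,1-d(s,s_j)/R\}.\]
The $f_j$ have disjoint supports. Hence $0\leq X\leq1$ and
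$\|[X,\tilde\rho(b)]\|<\epsilon_0$ for $b\in\cF$. Also $\|X(s)-X(t)\|\leq d(s,t)/R$, as
different supports are at distance at least $R$.

Put $V:=e^{i\pi X}$ and
$D_g(a):=\tau_g(V\tilde\rho(a)V^*)-V\tilde\rho(a)V^*$. This is a norm continuous function on
$G$, so its norm dominates the norm of each of its values. Evaluating at a point $s$ with
$X(s)=X(sg)=0$, we get
\[\|D_g(a)\|\geq\|\rho(\alpha_{sg}(a)-\alpha_s(a))\|=\Delta_g(a).\]
We have $X(s_j)=P_j$, $X(s_jg_j)=0$ and $\dist(\alpha_{s_j}(a_j),B)=\dist(a_j,B)$. So
evaluation at $s_j$ gives
\[\|D_{g_j}(a_j)\|>c\dist(a_j,B)-\epsilon_0.\]
If $\tilde\rho(h)\to X$ strongly with $h\in A^1_+$, then
$\tilde\rho(\alpha_g(vav^*)-vav^*)\to D_g(a)$ strongly. The norm is strongly lower
semicontinuous. Thus Lemma~\ref{lift} gives $h$ satisfying \eqref{good}, as well as
\eqref{keep} on $\Lambda$ and \eqref{gain} on $\Lambda'$, all with $\epsilon_0$ in place of
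$\epsilon$.

For $|k|<\delta$ and $a\in\cS$ we then have
$\Delta_k(vav^*)\leq\Delta_k(a)+2\pi\Delta_k(h)<14\epsilon_0$. Since
$|\Delta_g(y)-\Delta_{g'}(y)|\leq\Delta_{g^{-1}g'}(y)$ for every $y\in A$, the inequalities
\eqref{keep} and \eqref{gain} hold for all the stated $g$ with error $16\epsilon_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{generic}}
\begin{proof}[Proof of Theorem \ref{main}]
Fix $\epsilon>0$ and a finite $\cF_0\subset B$. Let $(a_j)$ be dense in the unit ball of
$A$, and let $(b_j)$ be dense in $B$. Put
\[\epsilon_n:=4^{-n}\epsilon,\qquad R_n:=2^n/\epsilon,\qquad
t_n:=\sum_{m\geq n}\epsilon_m,\qquad w_0:=1.\]
Given $w_{n-1}$ and $\cF_{n-1}$, put $x_{n,j}:=w_{n-1}a_jw_{n-1}^*$ for $j\leq n$. Choose
$b_{n,j}\in B$ with $\|x_{n,j}-b_{n,j}\|<\dist(x_{n,j},B)+\epsilon_n$, and let
$\cF_n:=\cF_{n-1}\cup\{b_n,b_{n,1},\dots,b_{n,n}\}$. Apply Lemma~\ref{step} to
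$R_n,R_{n+1},\epsilon_n,\cF_n$ and $\{x_{n,j}\}_{j\leq n}$ to obtain $h_n$, and define
\[w_t:=e^{i\pi(t-n+1)h_n}w_{n-1},\qquad n-1\leq t\leq n.\]
For such $t$, \eqref{good} gives
\begin{align*}
\|w_t^*\alpha_g(w_t)-w_{n-1}^*\alpha_g(w_{n-1})\|&\leq\pi(|g|/R_n+\epsilon_n),&&g\in G,\\
\|w_t^*bw_t-w_{n-1}^*bw_{n-1}\|&\leq\pi\epsilon_n,&&b\in\cF_n.
\end{align*}
So the limits exist, $u$ is a cocycle, and $\iota$ is a unital embedding. Moreover
$\|u_g-1\|\leq\pi\epsilon(|g|+1)$, and $\|\iota(b)-b\|\leq\pi\epsilon$ on $\cF_0$, which is
the last assertion of the theorem. Since
$\gamma_g=\lim_n\ad w_n^*\circ\alpha_g\circ\ad w_n$, the map $\iota$ is equivariant and
\[\|\gamma_g(a)-a\|=\lim_m\Delta_g(w_maw_m^*).\]

Let $j\leq n$ and $R_n\leq|g|\leq R_{n+1}$. Using \eqref{gain} at step $n$ and \eqref{keep}
at all later steps, we get
\[\|\gamma_g(a_j)-a_j\|\geq c\dist(x_{n,j},B)-t_n.\]
On the other hand,
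\[\dist(a_j,\iota(B))\leq\|a_j-w_{n-1}^*b_{n,j}w_{n-1}\|+\pi t_n
\leq\dist(x_{n,j},B)+(1+\pi)t_n.\]
Hence $\|\gamma_g(a_j)-a_j\|\geq c\dist(a_j,\iota(B))-10t_n$. By density and homogeneity,
\[\liminf_{g\to\infty}\|\gamma_g(a)-a\|\geq c\dist(a,\iota(B)),\qquad a\in A.\]
In particular, an element fixed by a non-compact closed subgroup lies in $\iota(B)$, and
equivariance gives 1. If $B\subset A^\alpha$, then also
$\|\gamma_g(a)-a\|\leq2\dist(a,\iota(B))$ for every $g$, which gives 2.

For 3, put $\Phi_n:=\Phi\circ\ad w_n$. As $|e^{i\pi h_n}-1|^2\leq\pi^2h_n$, the
Cauchy--Schwarz inequality and \eqref{good} give
$\|\Phi_n-\Phi_{n-1}\|\leq2\pi\epsilon_n^{1/2}$. So $\Phi_n$ converges in norm to a ucp map
$\Phi'$. The map $\Phi_n$ is invariant under $\ad w_n^*\circ\alpha_g\circ\ad w_n$ and sends
$w_n^*bw_n$ to $\Phi(b)$. Thus $\Phi'\circ\gamma_g=\Phi'$ and $\Phi'\circ\iota=\Phi|_B$.
\end{proof}

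\begin{proof}[Proof of Corollary \ref{generic}]
For a dense sequence $(a_j)$ in $A$, the sets
\[\{u\mid\|\alpha^u_g(a_j)-a_j\|>2\dist(a_j,\C)-1/m\text{ for some }g\in G\}\]
are open. A cocycle in their intersection satisfies
$\sup_g\|\alpha^u_g(a)-a\|=2\dist(a,\C)$ for all $a$, so $\alpha^u$ is ergodic. Let $u'$ be
any cocycle. By Lemma~\ref{basic}, Theorem~\ref{main} applies to $\alpha^{u'}$ and $B=\C$.
It gives $\alpha^{u'}$-cocycles $u$ arbitrarily close to $1$ such that $uu'$ lies in the
intersection.
\end{proof}

\section{Proofs of Theorem \ref{Z} and Theorem \ref{Kir}}
\subsection{Finding a conditional expectation}
\begin{lem}\label{exp}
Let $A$ be simple and infinite dimensional, and let $B\subset A$ be a nuclear subalgebra.
There are an embedding $\iota':B\to A$, asymptotically unitarily equivalent to the
inclusion, and a ucp map $\Phi:A\to B$ with $\Phi\circ\iota'=\id_B$.
\end{lem}
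\begin{proof}
Let $\rho:A\to\B(H)$ be irreducible; it satisfies the assumptions of Theorem~\ref{Voi}. For
any finite subset of $B$, there is a ucp map $\Psi:\B(H)\to B$ which factors through a
normal ucp map to a matrix algebra, and such that $\Psi\circ\rho$ is arbitrarily close to
the identity on that subset. This follows from nuclearity, Arveson's extension theorem, and
the density of normal maps among matrix valued ucp maps \cite[Sec. 1.6]{BO}.

Let $(a_j)$ be dense in $A$. Let $\cF_n=\cF_n^*$ be increasing finite sets with dense union
in $U(B)$. We construct ucp maps $\Phi_n:A\to B$ and $h_n\in A^1_+$ such that, with
$w_1:=1$ and $w_{n+1}:=e^{i\pi h_n}w_n$,
\[\|\Phi_n(b)-b\|<4^{-n}/2,\quad\|[h_n,b]\|<3\cdot2^{-n},\quad
\|\Phi_{n+1}(w_{n+1}a_jw_{n+1}^*)-\Phi_n(w_na_jw_n^*)\|<2^{-n}\]
for $b\in\cF_n$ and $j\leq n$. Start with a suitable $\Phi_1=\Psi\circ\rho$.

Given $\Phi_n$ and $w_n$, put $x_j:=w_na_jw_n^*$. Take a Stinespring dilation
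$\rho\circ\Phi_n=V^*\sigma(\cdot)V$. For $b\in\cF_n$,
\[\|\sigma(b)V-V\rho(b)\|^2=\|2-\Phi_n(b)^*b-b^*\Phi_n(b)\|<4^{-n}.\]
Let $\delta>0$. Apply Theorem~\ref{Voi} to $\rho\oplus\sigma$ and compose the second
component with $V$. This gives isometries $V_1,V_2\in\B(H)$ with orthogonal ranges such that
\begin{gather*}
\|\rho(b)V_1-V_1\rho(b)\|<\delta\ \ (b\in\cF_{n+1}),\qquad
\|\rho(b)V_2-V_2\rho(b)\|<2^{-n}\ \ (b\in\cF_n),\\
\|V_2^*\rho(x_j)V_2-\rho(\Phi_n(x_j))\|<\delta\ \ (j\leq n).
\end{gather*}
Choose $\Psi$ with $\Psi\circ\rho$ within $\delta$ of the identity on
$\cF_{n+1}\cup\{\Phi_n(x_j)\}_{j\leq n}$, and put
$\Phi_{n+1}:=\Psi(V_1^*\rho(\cdot)V_1)$. Then $\|\Phi_{n+1}(b)-b\|<2\delta$ on $\cF_{n+1}$.
If $\delta<2^{-n}$, then \eqref{swap} and Lemma~\ref{convex} give a net of $h\in A^1_+$ with
$\|[h,b]\|<3\cdot2^{-n}$ on $\cF_n$ and $\rho(h)\to P(V_1,V_2)$ strongly. Along this net,
$\Phi_{n+1}(e^{i\pi h}x_je^{-i\pi h})$ converges in norm to $\Psi(V_2^*\rho(x_j)V_2)$, which
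is within $2\delta$ of $\Phi_n(x_j)$. Taking $\delta=4^{-n-2}$ completes the induction.

Interpolate the $w_n$ as in the proof of Theorem~\ref{main}. Then
$\iota':=\lim_t\ad w_t^*|_B$ and $\Phi:=\lim_n\Phi_n\circ\ad w_n$ exist point-wise, and
$\Phi(\iota'(b))=\lim_n\Phi_n(b)=b$.
\end{proof}

\subsection{Proof of Theorem \ref{Z}}
\begin{proof}[Proof of Theorem \ref{Z}]
If $B$ is nuclear, Lemma~\ref{exp} allows us to assume that $\iota_0$ has a ucp left inverse
$\Phi_0$. Otherwise let $\Phi_0$ be any state of $A$.

We have $\cZ\otimes\cZ^{\otimes G}\cong\cZ$ \cite{JS}, and every unital endomorphism of
$\cZ$ is asymptotically unitarily equivalent to the identity \cite[Theorem 2.2]{DW}. So
there is an isomorphism $\theta:A\otimes\cZ^{\otimes G}\to A$ such that
$\theta(\,\cdot\otimes1)$ is asymptotically unitarily equivalent to $\id_A$. Let $\alpha$ be
the tensor product of $\id_A$ and the Bernoulli shift. A non-scalar element of $\cZ$, placed
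in tensor factors tending to infinity, gives a central sequence moved by $\alpha_g$ for
every $g\neq e$. Hence $\alpha$ is point-wise outer.

Apply Theorem~\ref{main} to $\alpha$, the subalgebra $\iota_0(B)\otimes1$, and
$\Phi:=\Phi_0\otimes\operatorname{tr}$, where $\operatorname{tr}$ is the unique trace of
$\cZ^{\otimes G}$. Transporting the result by $\theta$ gives $\gamma$, $\iota_1$ and an
invariant ucp map $\Phi'$, hence an invariant state. In the nuclear case,
$\iota_1\circ\Phi'$ is the required expectation.
\end{proof}

\begin{remark}\label{F2}
Let $A=B=C^*_r(\mathbb F_2)$, and let $\iota_1=\lim_n\ad w_n^*$ be approximately unitarily
equivalent to the identity. The unitaries $w_nw_m^*$ almost commute with the generators for
large $n,m$. By the spectral gap inequality of Murray and von Neumann, they are close to
scalars in the trace norm. After passing to a subsequence and multiplying by scalars, $w_n$
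converges to a unitary $w\in L(\mathbb F_2)$. So $\iota_1(A)=w^*Aw$ is weakly dense. Every
automorphism of $A$ preserves the unique trace, and therefore only the identity fixes
$\iota_1(A)$ point-wise.
\end{remark}

\subsection{Proofs of Theorem \ref{Kir} and Corollary \ref{range}}
\begin{proof}[Proof of Theorem \ref{Kir}]
Regard $\iota_0$ as an inclusion. Let $C:=B$ if $B$ is nuclear and $C:=A$ otherwise.
Consider
\[E:=A\oplus(C\otimes\cO_2),\qquad\kappa:B\ni b\mapsto(b,b\otimes1)\in E,\]
with the action $\alpha\oplus\id$, which fixes $\kappa(B)$. The second summand is
$KK^G$-equivalent to $0$. So the projection $q:E\to A$ is a unital $KK^G$-equivalence, and
$q\circ\kappa=\iota_0$.

Form $\mathcal T\supset E$ as in Theorem~\ref{Pim}, using a faithful regular representation
of infinite multiplicity. Let $(A',\alpha')$ be the tensor product of $\mathcal T$ and
$(\cO_\infty,\beta)$. This is a unital Kirchberg algebra, $\alpha'$ is spatially free by
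Lemma~\ref{ex}, and the inclusion $j:E\to A'$ is a unital $KK^G$-equivalence. Put
$k_0:=KK^G(q)^{-1}\hat\otimes KK^G(j)$. By Theorem~\ref{KP}, we may identify $A'$ with $A$
so that $F(k_0)=KK(\id_A)$. Then $KK(j\circ\kappa)=KK(\iota_0)$.

Compose the vacuum expectations $A'\to\mathcal T\to E$ with the projection onto
$C\otimes\cO_2$ and a slice map. This gives an $\alpha'$-invariant ucp map $\Phi:A'\to C$
with $\Phi(j(\kappa(b)))=b$.

Apply Theorem~\ref{main} to $\alpha'$, $j(\kappa(B))$ and $\Phi$. Put
$\gamma:=(\alpha')^u$ and $\iota_1:=\iota\circ j\circ\kappa$. Then 1 holds, and $\gamma$ is
point-wise outer by Lemma~\ref{basic}. The path $(w_t)$ gives a homotopy from
$j\circ\kappa$ to $\iota_1$, so $KK(\iota_1)=KK(\iota_0)$. The cocycle conjugacy
$(\id,u):(A,\gamma)\to(A,\alpha')$ is a $KK^G$-equivalence, and
$k:=k_0\hat\otimes KK^G(\id,u)^{-1}$ satisfies 2. Composing $\Phi'$ with a state gives an
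invariant state. If $B$ is nuclear, $\iota_1\circ\Phi'$ is an equivariant expectation onto
$A^\gamma$. Conversely, the range of a conditional expectation on a nuclear algebra is
nuclear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
If 1 holds, then $KK^G(\iota_1,u)$ is a preimage of $KK(\iota_0)$. Assume 2. As a subalgebra
of $A$, the algebra $B$ is separable and exact. Theorem~\ref{GSex} gives a cocycle $u'$ and
a unital embedding $\varphi:B\to A^{\alpha^{u'}}$ with $KK(\varphi)=KK(\iota_0)$ in
$KK(B,A)$. By Lemmas~\ref{ex} and \ref{basic}, Theorem~\ref{main} applies to $\alpha^{u'}$
and $\varphi(B)$, and this gives 1.
\end{proof}

\section{Proof of Theorem \ref{inner}}
In this section $A$ is simple and infinite dimensional, and $G$ is countable and discrete.
Fix unitaries $y_n\in W$ with $\alpha_n=\ad y_n$ for $n\in N$. By Lemma~\ref{disj}, fix an
irreducible $\rho:A\to\B(H)$ which is not equivalent to $\rho\circ\alpha_g$ for any
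$g\notin N$.

\subsection{Moving an element away from a commutant}
If $G/N$ is finite, there is no room for a tent on it. A quasi-central approximate unit of
the compact operators takes its place.

\begin{lem}\label{comm}
Suppose that $W$ has no non-zero finite dimensional ideal. For $x\in A$, a finite
$\cF\subset W$ and $\epsilon>0$, there are $Y\in\B(H)$ with $0\leq Y\leq1$ and $y\in U(W)$
such that
\[\max_{b\in\cF}\|[Y,\rho(b)]\|<\epsilon,\qquad
\|[\rho(y),e^{i\pi Y}\rho(x)e^{-i\pi Y}]\|>\dist(x,W)-\epsilon.\]
\end{lem}
\begin{proof}
Assume $r:=\dist(x,W)>0$, and take $\sigma,p,\xi,\eta$ from Lemma~\ref{HB} for
$W\subset A$. The restriction $\sigma|_W$ contains only countably many classes of finite
dimensional irreducible representations. Each is a closed point of the spectrum $\hat W$,
and it is not open by the assumption on $W$. Since $\hat W$ is a second countable Baire
space, the remaining points contain a countable dense set. Summing these with infinite
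multiplicity gives a faithful representation $\kappa:W\to\B(K)$ with
$\kappa(W)\cap\K(K)=0$. It has no finite dimensional subrepresentation in common with
$\sigma|_W$. Take a representation $\kappa'$ of $A$ on a space $K'\supset K$ whose
restriction to $W$ contains $\kappa$ on $K$. Put $\sigma':=\sigma\oplus\kappa'$.

Theorem~\ref{Voi} for $W$ gives an isometry $V:pH_\sigma\to K$ which almost intertwines
$\sigma$ and $\kappa$ on $\cF\cup\cF^*$. By \cite{Ar}, there is a finite rank positive
contraction $q$ on $pH_\sigma$ which almost commutes with $\sigma(\cF)$ and almost fixes
$\xi$. Define an isometry $Z:pH_\sigma\to H_\sigma\oplus K'$ by
$Z\zeta:=(\zeta,-V\zeta)/\sqrt2$, and put
\[Y_0:=ZqZ^*,\qquad x_0:=e^{i\pi Y_0}\sigma'(x)e^{-i\pi Y_0}.\]
Since $e^{\pm i\pi Y_0}=1+Z(e^{\pm i\pi q}-1)Z^*$, the corner of $x_0$ from $K$ to
$(1-p)H_\sigma$ is the finite rank operator
\[T:=\tfrac12(1-p)\sigma(x)(1-e^{-i\pi q})V^*.\]
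If the approximations are good enough, then $\|[Y_0,\sigma'(b)]\|<\epsilon$ for $b\in\cF$,
and $\|T\|\geq|\langle\eta,TV\xi\rangle|>r-\epsilon$.

Consider the closed convex hull of $\{\sigma(y)T\kappa(y)^*\mid y\in U(W)\}$ in the
Hilbert--Schmidt norm. Its element of least norm is a compact intertwiner, so it is $0$ by
the choice of $\kappa$. Hence $\sup_y\|\sigma(y)T\kappa(y)^*-T\|\geq\|T\|$. The operator
inside the norm is a corner of $\sigma'(y)x_0\sigma'(y)^*-x_0$. Thus
$\|[\sigma'(y),x_0]\|>r-\epsilon$ for some $y\in U(W)$.

Finally, apply Theorem~\ref{Voi} to $\rho$ and $\sigma'$. For large $n$, the operator
$Y:=V_nY_0V_n^*$ inherits both strict inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{inner}}
\begin{proof}[Proof of Theorem \ref{inner}]
Put $D:=C^*(B,W)$, where $B:=\C$ in part 2.

\emph{Necessity.} Let $w_k,u,\iota$ be as in the statement. For $n\in N$,
\[w_k^*y_nw_k=w_k^*\alpha_n(w_k)y_n\to u_ny_n.\]
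So $\ad w_k^*$ converges on $D$ to an equivariant embedding
$\iota:(D,\alpha)\to(A,\alpha^u)$, and
\begin{equation}\label{impl}
\alpha^u_n=\ad\iota(y_n)\ \ (n\in N),\qquad\iota(D^\alpha)\subset A^{\alpha^u}.
\end{equation}
Thus $A^{\alpha^u}=\iota(B)$ forces $D^\alpha=B$.

Suppose that $\alpha^u$ is ergodic and that $[G:N]$ and $\dim W$ are both finite. Then $G/N$
acts ergodically on $Q:=\iota(W)'\cap A$. Averaging gives a state $\omega$ of $Q$ with
$\omega(x)\geq\|x\|/[G:N]$ for $x\geq0$, so $Q$ is finite dimensional. But $Q$ contains a
copy of the infinite dimensional algebra $pAp$, where $p$ is a minimal projection of
$\iota(W)$. This is a contradiction.

\emph{Sufficiency.} Either $[G:N]=\infty$, or else $[G:N]<\infty$, $D=W$, $W^\alpha=\C$ and
$\dim W=\infty$. In the latter case Lemma~\ref{comm} applies. Indeed, the finitely many
translates of a non-zero finite dimensional ideal of $W$ would span an invariant finite
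dimensional ideal, whose unit would have to be $1$. Put
\[\Delta(x):=\max\Big\{\sup_{g\in G}\|\alpha_g(x)-x\|,\ \sup_{y\in U(W)}\|[y,x]\|\Big\}.\]
We claim that for $x\in A$, $\epsilon>0$ and finite sets $\Lambda\subset G$,
$\cF\subset D$, there is $h\in A^1_+$ with
\begin{equation}\label{claim}
\max_{g\in\Lambda}\|\alpha_g(h)-h\|<2\epsilon,\quad\max_{b\in\cF}\|[h,b]\|<\epsilon,\quad
\Delta(e^{i\pi h}xe^{-i\pi h})>\dist(x,D)-\epsilon.
\end{equation}

Let $\Sigma\ni e$ be a set of representatives for $G/N$. For $s\in\Sigma$ and $g\in G$,
write $sg=n(s,g)(s\cdot g)$ with $n(s,g)\in N$ and $s\cdot g\in\Sigma$. The representation
$\bigoplus_{s\in\Sigma}\rho\circ\alpha_s$ generates $\ell^\infty(\Sigma,\B(H))$, and
$\alpha_g$ extends to the automorphism
\[(\tau_gX)(s):=\ad\rho(y_{n(s,g)})(X(s\cdot g)).\]
A tent on $G/N$ gives a finitely supported $f:\Sigma\to[0,1]$ with $f(e)=1$ and
$\sup_s|f(s\cdot g)-f(s)|<\epsilon$ for $g\in\Lambda$. Consider the finite set
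\[\cF':=\{\alpha_s(b)\mid b\in\cF,\ f(s)\neq0\}\cup
\{y_{n(s,g)}\mid g\in\Lambda,\ f(s\cdot g)\neq0\}\subset D.\]
If $[G:N]=\infty$, choose $t\in\Sigma$ with $f(t)=0$, and let $Y$ be the projection given by
Lemma~\ref{move} for $D$, $\cF'$, $x$ and $x'=\alpha_t(x)$. Otherwise, take $Y$ and $y$ from
Lemma~\ref{comm} for $\cF'$ and $x$. Put $X(s):=f(s)Y$. Then $\|\tau_gX-X\|<2\epsilon$ for
$g\in\Lambda$, and the commutators of $X$ with the image of $\cF$ have norm less than
$\epsilon$. By Lemma~\ref{convex}, $X$ is a strong limit of images of elements $h$
satisfying the first two conditions of \eqref{claim}. Write $x_h:=e^{i\pi h}xe^{-i\pi h}$.
In the first case,
\[\rho(x_h-\alpha_t(x_h))\to e^{i\pi Y}\rho(x)e^{-i\pi Y}-\rho(\alpha_t(x))\]
strongly, and in the second case
$\rho([y,x_h])\to[\rho(y),e^{i\pi Y}\rho(x)e^{-i\pi Y}]$ strongly. Lower semicontinuity of
the norm gives the third condition.

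Let $\mathcal P$ be the closure, under point-wise convergence, of the set of pairs
\[\mathbf p(w):=\big((w^*\alpha_g(w))_{g\in G},\ \ad w^*|_D\big),\qquad w\in U(A).\]
It is a Polish space. For $a\in A$ and $m\geq1$, let $O_{a,m}$ consist of those
$(u,\iota)\in\mathcal P$ with
\[\max\Big\{\sup_g\|\alpha^u_g(a)-a\|,\ \sup_{y\in U(W)}\|[\iota(y),a]\|\Big\}
>\dist(a,\iota(D))-1/m.\]
The left side is lower semicontinuous in $(u,\iota)$ and the right side is upper
semicontinuous, so $O_{a,m}$ is open. At $\mathbf p(w)$ the condition reads
$\Delta(waw^*)>\dist(waw^*,D)-1/m$.

Given $w$, apply \eqref{claim} to $x=waw^*$, with $\cF$ containing an element $b$ such that
$\|x-b\|<\dist(x,D)+\epsilon$. Then $\dist(x_h,D)<\dist(x,D)+(1+\pi)\epsilon$. For small
$\epsilon$ and large $\Lambda,\cF$, the pair $\mathbf p(e^{i\pi h}w)$ therefore lies in
$O_{a,m}$ and is arbitrarily close to $\mathbf p(w)$. So $O_{a,m}$ is dense.

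By Baire's theorem, some $(u,\iota)$ lies in $O_{a,m}$ for all $m$ and all $a$ in a
countable dense set. By continuity, the above maximum is at least $\dist(a,\iota(D))$ for
every $a\in A$. For $a\in A^{\alpha^u}$ it vanishes by \eqref{impl}, so $a\in\iota(D)$.
Hence $A^{\alpha^u}=\iota(D^\alpha)=\iota(B)$.
\end{proof}

\end{document}
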